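\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}
\title[Numerical index close to one]{Every Banach space can be renormed to have numerical index close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every real or complex Banach space has, for every $\eps>0$, an equivalent norm with numerical index at least $1-\eps$. Hence the numerical indices of the equivalent norms on a space of dimension greater than one fill $[0,1)$ in the real case and $[e^{-1},1)$ in the complex case. This settles a question left open by Finet, Mart\'in and Pay\'a in 2003. The isomorphism constant depends only on $\eps$: it is $O(\eps^{-1})$ for infinite-dimensional spaces and $O(\eps^{-2}\log(2/\eps))$ for finite-dimensional ones. Some power of $1/\eps$ is necessary, already for the real space $\ell_2$. We also show that the value one is attained whenever the space has density $\kappa$ and contains $c_0(\kappa)$.
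\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

The numerical index measures how much of the norm of an operator can be read from its numerical range. The \emph{numerical radius} of a bounded linear operator $T$ on a Banach space $X$ is
$$v(T):=\sup\{|f(Tx)|:x\in S_X,\ f\in S_{X^*},\ f(x)=1\},$$
and the \emph{numerical index} of $X$ is $n(X):=\inf\{v(T):\|T\|=1\}$. Its possible values form the interval $[0,1]$ for real spaces and $[e^{-1},1]$ for complex spaces \cite{DMPW}. We refer to the survey \cite{KMP} for background.

C.~Finet, M.~Mart\'in and R.~Pay\'a \cite{FMP} studied the set $\mathcal N(X)$ of the numerical indices of all equivalent norms on $X$. If $\dim X>1$, then $\mathcal N(X)$ is an interval which contains $[0,1/3)$ in the real case and $[e^{-1},1/2)$ in the complex case. These bounds come from J.~Partington's renorming \cite{Par}, which gives Lindenstrauss' property $\beta$ with any constant $\rho>1/2$. It is also shown in \cite{FMP} that
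\begin{equation}\label{eq: sup}
    \sup\mathcal N(X)=1
\end{equation}
whenever $X$ has a long biorthogonal system, in particular when $X$ is separable or reflexive. That proof relies on renormings with property $\alpha$ \cite{Sch,GT}. It cannot work in general, since under the continuum hypothesis there is a Banach space with no such renorming (see \cite{GT}). Whether (\ref{eq: sup}) holds for every Banach space was left open (see also \cite[Section~4]{KMP}), and we know of no later improvement of the general bounds $1/3$ and $1/2$.

The value one itself behaves differently. It does not belong to $\mathcal N(X)$ if $X$ is real, infinite-dimensional and reflexive \cite{LMP}. More generally, the dual of every real infinite-dimensional space with numerical index one contains $\ell_1$ \cite{AKMMS}. In the positive direction, $1\in\mathcal N(X)$ whenever $X$ is separable and contains $c_0$ \cite{BKMM}.

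In this paper we prove (\ref{eq: sup}) for all Banach spaces, which determines $\mathcal N(X)$ up to its right endpoint (Corollary~\ref{cor: N(X)}). In fact, every Banach space can be renormed to have property $\beta$ with an arbitrarily small constant $\rho>0$, and the isomorphism constant depends on $\rho$ alone (Theorems~\ref{thm: infinite} and \ref{thm: finite}). Thus all Banach spaces, whatever their dimension, lie within a fixed Banach--Mazur distance of the class of spaces with numerical index at least $1-\eps$. By contrast, the distance from the real space $\ell_2^d$ to the spaces with numerical index one tends to infinity with $d$ \cite{Oik}.

We use a condition on faces which resembles one of S.~Ciaci, J.~Langemets and A.~Lissitsin \cite{CLL}. They restate the attaining strong diameter two property by asking that a single face of the unit ball almost norm a prescribed finite set of functionals \cite[Proposition~2.10]{CLL}. In this form the condition makes sense for sets of any cardinality \cite[Definitions~2.11 and 2.12, Remark~2.14]{CLL}. In our condition the prescribed set is the whole dual, and we allow rotations of the face and fix a norming constant $\lambda<1$. A large supply of such faces forces $n(X)\geq\lambda$. To produce them, we do not look for a biorthogonal system of cardinality $\dens(X)$. An almost biorthogonal system which is as large as some norming set is enough, and such a system always exists.

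The paper is arranged as follows. Section~\ref{sec: prelim} contains the criterion in terms of faces and the averaging device that defines our norms. Infinite-dimensional spaces are treated in Section~\ref{sec: infinite} and finite-dimensional ones in Section~\ref{sec: finite}. In Section~\ref{sec: one} we characterize the spaces for which $\rho=0$ can be reached. Section~\ref{sec: examples} gives lower bounds for the isomorphism constants, together with spaces that contain $c_0$ or $\ell_1$ but cannot be renormed to have numerical index one.

Banach spaces are non-zero, and they are real or complex unless the field is specified. We write $B_X$, $S_X$, $X^*$ and $\dens(X)$ for the closed unit ball, the unit sphere, the dual and the density character of $X$, and $\mathbb T$ for the set of scalars of modulus one. The \emph{face} determined by $f\in S_{X^*}$ is
$$F(f):=\{x\in B_X:f(x)=1\}.$$
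Given $\lambda>0$, a set $A\subset B_{X^*}$ \emph{$\lambda$-norms} $X$ if $\sup_{f\in A}|f(x)|\geq\lambda\|x\|$ for every $x\in X$. Subsets of $B_X$ which $\lambda$-norm $X^*$ are defined in the same way. Unlike in \cite{CLL}, a modulus appears in this definition. Finally, a norm $p$ on $X$ is \emph{$C$-equivalent} if $a\|\cdot\|\leq p\leq Ca\|\cdot\|$ for some $a>0$.

\section{Preliminary results}\label{sec: prelim}

We first relate norming faces to the numerical index. For $\lambda=1$ this is the usual argument showing that almost-CL-spaces have numerical index one (see \cite[Section~3]{KMP} and \cite{BKMW}).

\begin{lemma}\label{lem: faces}
    Let $X$ be a Banach space, $\lambda\in(0,1]$, and let $A\subset S_{X^*}$ be a set which $1$-norms $X$. If $F(f)$ $\lambda$-norms $X^*$ for every $f\in A$, then $n(X)\geq\lambda$.
\end{lemma}
\begin{proof}
    For every bounded linear operator $T$ on $X$,
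    \[
    v(T)\geq\sup_{f\in A}\sup_{x\in F(f)}|(T^*f)(x)|\geq\lambda\sup_{f\in A}\|T^*f\|=\lambda\|T\|.\qedhere
    \]
\end{proof}

\begin{definition}[see \cite{Lin,Sch}]\label{def: beta}
    Let $\rho\in[0,1)$. A Banach space $X$ has \emph{property $\beta$ with constant $\rho$} (property $\beta_\rho$ for short) if there is a family $(x_i,f_i)_{i\in I}\subset S_X\times S_{X^*}$ such that
    \begin{itemize}
        \item[(a)] $f_i(x_i)=1$ for every $i$, and $|f_i(x_j)|\leq\rho$ whenever $i\neq j$;
        \item[(b)] $\{f_i:i\in I\}$ $1$-norms $X$.
    \end{itemize}
\end{definition}

The estimate in part (c) below is due to Finet, Mart\'in and Pay\'a \cite{FMP}. We derive it from Lemma~\ref{lem: faces}.

\begin{proposition}\label{prop: beta}
    Let $(x_i,f_i)_{i\in I}$ witness property $\beta_\rho$ in $X$, and put $\lambda:=(1-\rho)/(1+\rho)$. The following hold:
    \begin{itemize}
        \item[(a)] If $i\in I$, $x\in\lambda B_X$ and $\zeta\in\mathbb T$, then $z_\zeta:=x+(\zeta-f_i(x))x_i$ belongs to $\zeta F(f_i)$;
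        \item[(b)] For every $i\in I$, each $x\in\lambda B_X$ is a convex combination of two points of $\mathbb TF(f_i)$;
        \item[(c)] $n(X)\geq\lambda$.
    \end{itemize}
\end{proposition}
\begin{proof}
    (a). We have $f_i(z_\zeta)=\zeta$, and $|f_j(z_\zeta)|\leq\lambda+(1+\lambda)\rho=1$ for $j\neq i$. Hence $\|z_\zeta\|=1$.

    (b). Write $f_i(x)=t\zeta+(1-t)\zeta'$ with $t\in[0,1]$ and $\zeta,\zeta'\in\mathbb T$. Then $x=tz_\zeta+(1-t)z_{\zeta'}$.

    (c). By (b), every face $F(f_i)$ $\lambda$-norms $X^*$, so Lemma~\ref{lem: faces} applies.
\end{proof}

\begin{remark}\label{rem: nonlinear}
    The same faces control two non-linear versions of the numerical index. Keep the notation of Proposition~\ref{prop: beta}.
    \begin{itemize}
        \item[(a)] For a Lipschitz map $T\colon X\to X$, let $v_L(T)$ be the supremum of $|f(Tx-Ty)|/\|x-y\|$ over all $x\neq y$ and all $f\in S_{X^*}$ with $f(x-y)=\|x-y\|$ (see \cite{WHT}). Given $x\neq y$ and $i\in I$, Proposition~\ref{prop: beta}(b) gives $x-y=w_1+w_2$, where $|f_i(w_k)|=\|w_k\|$ and $\|w_1\|+\|w_2\|=\|x-y\|/\lambda$. Passing from $y$ to $x$ through $y+w_1$, we get $|f_i(Tx-Ty)|\leq v_L(T)\|x-y\|/\lambda$. So the Lipschitz numerical index of $X$ is at least $\lambda$.
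        \item[(b)] Let $X$ be complex and let $P\colon X\to X$ be a continuous $k$-homogeneous polynomial, with $v(P)$ defined as for operators (see \cite{CGKM}). The maximum modulus principle, applied to $\zeta\mapsto f_i(P(z_\zeta))$, gives $|f_i(P(x))|\leq v(P)$ for $x\in\lambda B_X$. So the polynomial numerical index of order $k$ is at least $\lambda^k$.
    \end{itemize}
\end{remark}

Given $\delta\in(0,1)$, we call a family $(x_i,f_i)_{i\in I}\subset B_X\times X^*$ a \emph{$\delta$-biorthogonal system} if $f_i(x_i)=1$ for every $i$ and $|f_i(x_j)|\leq\delta$ whenever $i\neq j$. Building a norm from a small perturbation of a biorthogonal system is a classical technique \cite{Par,Sch,GT}. In the version below we split the system into finite blocks and replace the mean of each block with a functional of our choice.

\begin{lemma}\label{lem: averaging}
    Let $\rho\in(0,1)$, $\delta:=\rho/9$, and let $(x_i,f_i)_{i\in I}$ be a $\delta$-biorthogonal system in a Banach space $X$ with $\|f_i\|\leq L$ for every $i$. Let $\mathcal J$ be a partition of $I$ into finite sets, each with at least $1/\delta$ elements. For $J\in\mathcal J$ put $m_J:=|J|^{-1}\sum_{i\in J}f_i$ and choose
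    $$h_J\in\{m_{J'}:J'\in\mathcal J\}\cup\delta B_{X^*}.$$
    Define $u_i:=f_i-m_J+h_J$ for $i\in J\in\mathcal J$, and $p(x):=\sup_{i\in I}|u_i(x)|$. The following hold:
    \begin{itemize}
        \item[(a)] $\sup_{J\in\mathcal J}|h_J(x)|\leq p(x)\leq3L\|x\|$ for every $x\in X$;
        \item[(b)] If $p$ is an equivalent norm, then $(X,p)$ has property $\beta_\rho$.
    \end{itemize}
\end{lemma}
\begin{proof}
    (a). The first inequality holds because $h_J=|J|^{-1}\sum_{i\in J}u_i$. For the second, note that $L\geq1$, so $f_i$, $m_J$ and $h_J$ all have norm at most $L$.

    (b). For every $J\in\mathcal J$ and $j\in I$ we have $|m_J(x_j)|\leq|J|^{-1}+\delta\leq2\delta$, and hence also $|h_J(x_j)|\leq2\delta$. It follows that
    $$|u_j(x_j)|\geq1-4\delta\quad\text{and}\quad|u_i(x_j)|\leq5\delta\ \text{ for }i\neq j.$$
    The vectors $y_j:=x_j/u_j(x_j)$ satisfy $u_j(y_j)=1$ and, for $i\neq j$,
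    $$|u_i(y_j)|\leq\frac{5\delta}{1-4\delta}=\frac{5\rho}{9-4\rho}\leq\rho.$$
    In particular $p(y_j)=1$, and $u_j$ has norm one on $(X,p)$. So $(y_i,u_i)_{i\in I}$ is as required in Definition~\ref{def: beta}.
\end{proof}

\section{Infinite-dimensional spaces}\label{sec: infinite}

To apply Lemma~\ref{lem: averaging} we need enough blocks to accommodate a norming set. The next lemma obtains them by extending a $\delta$-biorthogonal system for as long as possible.

\begin{lemma}\label{lem: maximal}
    Let $X$ be an infinite-dimensional Banach space and $\delta\in(0,1)$. There are an infinite $\delta$-biorthogonal system $(x_i,f_i)_{i\in I}$ with $\|f_i\|\leq3$ and a set $D\subset S_{X^*}$ with $|D|\leq|I|$ such that every $x\in S_X$ satisfies
    \begin{equation}\label{eq: alternative}
        \sup_{i\in I}|f_i(x)|>\delta\quad\text{or}\quad\sup_{g\in D}|g(x)|\geq\frac13.
    \end{equation}
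\end{lemma}
\begin{proof}
    We use transfinite recursion. Suppose that $(x_\gamma,f_\gamma)_{\gamma<\alpha}$ have been chosen, and let $Y_\alpha$ be the closed linear span of $\{x_\gamma:\gamma<\alpha\}$. If there is $x\in S_X$ such that
    \begin{equation}\label{eq: step}
        \dist(x,Y_\alpha)>\frac13\quad\text{and}\quad|f_\gamma(x)|\leq\delta\ \text{ for every }\gamma<\alpha,
    \end{equation}
    let $x_\alpha$ be such a vector. By the Hahn--Banach theorem there is $f_\alpha\in X^*$ which vanishes on $Y_\alpha$ and satisfies $f_\alpha(x_\alpha)=1$ and $\|f_\alpha\|\leq3$. If there is no such vector, we stop. The chosen vectors are distinct, so the recursion stops at some ordinal $\theta$. Put $I:=\{\alpha:\alpha<\theta\}$. For $\gamma<\alpha<\theta$ we have $|f_\gamma(x_\alpha)|\leq\delta$ and $f_\alpha(x_\gamma)=0$, so the system is $\delta$-biorthogonal.

    We claim that $I$ is infinite. If $\alpha$ is finite, then $Y_\alpha$ is finite-dimensional, so there is a finite set $G\subset S_{X^*}$ with $\max_{g\in G}|g(y)|\geq\frac23\|y\|$ for every $y\in Y_\alpha$. Take $x\in S_X$ annihilated by $G$ and by all $f_\gamma$ with $\gamma<\alpha$. For every $y\in Y_\alpha$,
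    $$\|x-y\|\geq\max\Big\{1-\|y\|,\frac23\|y\|\Big\}\geq\frac25.$$
    Thus $x$ satisfies (\ref{eq: step}), and the recursion does not stop at $\alpha$.

    Since $I$ is infinite, $S_{Y_\theta}$ has a dense subset of cardinality at most $|I|$. Choose a supporting functional in $S_{X^*}$ at each of its points, and let $D$ be the set of these functionals. Then $\sup_{g\in D}|g(y)|=\|y\|$ for every $y\in Y_\theta$. Hence, for $x\in S_X$ and $y\in Y_\theta$,
    $$\sup_{g\in D}|g(x)|\geq\|y\|-\|x-y\|\geq1-2\|x-y\|.$$
    If $\sup_{i\in I}|f_i(x)|\leq\delta$, then $\dist(x,Y_\theta)\leq1/3$, because (\ref{eq: step}) fails for $\alpha=\theta$. The last display then gives (\ref{eq: alternative}).
\end{proof}

\begin{theorem}\label{thm: infinite}
    Let $X$ be an infinite-dimensional Banach space and $\rho\in(0,1)$. Then $X$ has a $(243/\rho)$-equivalent norm with property $\beta_\rho$.
\end{theorem}
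\begin{proof}
    Put $\delta:=\rho/9$ and take $(x_i,f_i)_{i\in I}$ and $D$ from Lemma~\ref{lem: maximal}. Since $I$ is infinite, it has a partition $\mathcal J$ into sets with exactly $\lceil1/\delta\rceil$ elements, and $|\mathcal J|=|I|$. With $m_J$ as in Lemma~\ref{lem: averaging}, the set
    $$H:=\{m_J:J\in\mathcal J\}\cup\delta D$$
    has cardinality at most $|\mathcal J|$. Choose a surjection $J\mapsto h_J$ from $\mathcal J$ onto $H$, and let $u_i$ and $p$ be given by Lemma~\ref{lem: averaging}. Then $p\leq9\|\cdot\|$, and $|h(x)|\leq p(x)$ for all $h\in H$ and $x\in X$.

    For $i\in J$ we have $f_i=u_i+m_J-h_J$, where both $m_J$ and $h_J$ belong to $H$. Consequently,
    $$\sup_{i\in I}|f_i(x)|\leq3p(x)\quad\text{and}\quad\delta\sup_{g\in D}|g(x)|\leq p(x).$$
    Each of the alternatives in (\ref{eq: alternative}) now gives $p(x)\geq\delta/3$ for $x\in S_X$. Therefore
    $$\frac{\rho}{27}\|x\|\leq p(x)\leq9\|x\|\quad\text{for every }x\in X,$$
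    and $(X,p)$ has property $\beta_\rho$ by Lemma~\ref{lem: averaging}(b).
\end{proof}

Recall from \cite[Propositions~1 and 2]{FMP} that, if $\dim X>1$, then $\mathcal N(X)$ is an interval which contains $0$ in the real case and $e^{-1}$ in the complex case.

\begin{corollary}\label{cor: N(X)}
    Let $X$ be a Banach space with $\dim X>1$. The following statements hold:
    \begin{itemize}
        \item[(a)] If $X$ is real, then $\mathcal N(X)$ is either $[0,1)$ or $[0,1]$;
        \item[(b)] If $X$ is complex, then $\mathcal N(X)$ is either $[e^{-1},1)$ or $[e^{-1},1]$.
    \end{itemize}
\end{corollary}
\begin{proof}
    It is enough to check that $\sup\mathcal N(X)=1$. If $X$ has finite dimension $d$, then it is isomorphic to $\ell_\infty^d$, which has numerical index one. Otherwise, combine Theorem~\ref{thm: infinite} with Proposition~\ref{prop: beta}(c) and let $\rho\to0$.
\end{proof}

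\section{Finite-dimensional spaces}\label{sec: finite}

In finite dimensions the issue is to make the isomorphism constant independent of the dimension. The cardinal arithmetic of Section~\ref{sec: infinite} is replaced here by a comparison of two exponential rates of growth.

We use V.~Milman's quotient of subspace theorem \cite{Mil} (see also \cite{TJ}), which holds for both scalar fields, in the following form. There is an absolute constant $L\geq1$ such that, for every $d$-dimensional normed space $X$, there are a subspace $E\subset X$, an integer $m\geq d/2$ and a linear map $Q\colon E\to\ell_2^m$ with
$$B_{\ell_2^m}\subset Q(B_E)\subset LB_{\ell_2^m}.$$
In this section $L$ denotes this constant.

\begin{lemma}\label{lem: large system}
    Let $X$ be a $d$-dimensional normed space, $\delta\in(0,1)$, and let $N$ be a positive integer with $N\leq\exp(\delta^2d/8)$. Then $X$ has a $\delta$-biorthogonal system $(x_i,f_i)_{i=1}^N$ with $\|f_i\|\leq L$.
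\end{lemma}
\begin{proof}
    Take $E$, $m$ and $Q$ as above. Choose $w_1,\ldots,w_N$ independently and uniformly from $m^{-1/2}\{-1,1\}^m$. By Hoeffding's inequality, the probability that $|\langle w_i,w_j\rangle|>\delta$ for some $i\neq j$ is at most
    $$\binom N2\cdot2e^{-\delta^2m/2}<N^2e^{-\delta^2d/4}\leq1.$$
    Hence we may fix unit vectors $w_i$ with $|\langle w_i,w_j\rangle|\leq\delta$ for $i\neq j$. Pick $x_i\in B_E$ with $Qx_i=w_i$, and let $f_i$ be a norm-preserving extension to $X$ of the functional $x\mapsto\langle Qx,w_i\rangle$.
\end{proof}

Small norming sets are provided by the next lemma. It is a simple form of a result of A.~Barvinok \cite{Bar}, from whom we take the use of powers. The determinant argument is that of J.~Kiefer and J.~Wolfowitz \cite{KW}.

\begin{lemma}\label{lem: small norming}
    Let $X$ be a $d$-dimensional normed space, $k\in\mathbb N$ and $R:=e(1+d/k)$. There is a set $D\subset B_{X^*}$ with $|D|\leq2R^{2k}$ which $R^{-1/2}$-norms $X$.
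\end{lemma}
\begin{proof}
    Let $V$ be the linear span of the functions $g\mapsto g(x)^k$ on $B_{X^*}$, where $x\in X$. Its dimension $M$ satisfies $M\leq\binom{d+k}{k}\leq R^k$. Fix a basis of $V$. Its Gram matrices in $L_2(\mu)$, where $\mu$ runs over the finitely supported probability measures on $B_{X^*}$, form the convex hull of a compact subset of a real vector space of dimension at most $M^2$. So some $\mu$ maximizes the Gram determinant. By Carath\'eodory's theorem we may assume that the support $D$ of $\mu$ has at most $M^2+1\leq2R^{2k}$ points.

    The maximal determinant is positive, and a change of basis multiplies all Gram determinants by the same positive number. Hence we may assume that the basis $P_1,\ldots,P_M$ is orthonormal in $L_2(\mu)$. Fix $g\in B_{X^*}$ and put $\sigma:=\sum_{j=1}^M|P_j(g)|^2$. For $t\in(0,1)$, the Gram determinant associated with $(1-t)\mu+t\delta_g$, where $\delta_g$ is the point mass at $g$, equals
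    $$(1-t)^{M-1}(1-t+t\sigma),$$
    and it is at most one. Letting $t\to0$ we obtain $\sigma\leq M$. By the Cauchy--Schwarz inequality, $|P(g)|\leq\sqrt M\|P\|_{L_2(\mu)}$ for every $P\in V$. Since $g$ was arbitrary, it follows that
    \[
    \|x\|^k\leq R^{k/2}\max_{g\in D}|g(x)|^k\quad\text{for every }x\in X.\qedhere
    \]
\end{proof}

\begin{theorem}\label{thm: finite}
    There is an absolute constant $C$ such that, for every $\rho\in(0,1)$, every finite-dimensional normed space has a $C\rho^{-2}\log(2/\rho)$-equivalent norm with property $\beta_\rho$.
\end{theorem}
\begin{proof}
    Put $\delta:=\rho/9$, and let $q$ be the least positive integer such that
    $$24\log(9q)\leq\delta^2q.$$
    Then $\delta^{-2}\leq q\leq C'\rho^{-2}\log(2/\rho)$ for an absolute constant $C'$. We show that every space $X$ of finite dimension $d$ has a $9Lq$-equivalent norm with property $\beta_\rho$.

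    If $d\leq q$, take the maximum of the moduli of the coordinates with respect to an Auerbach basis. This norm is $d$-equivalent and has property $\beta_0$.

    Suppose that $d>q$, and put $k:=\lfloor d/q\rfloor$. Then $d/k\leq2q$, so $e(1+d/k)\leq9q$. By Lemma~\ref{lem: small norming} there is a set $D\subset B_{X^*}$ with $|D|\leq2(9q)^{2k}$ which $(9q)^{-1/2}$-norms $X$. The integer $N:=q|D|$ satisfies
    $$N\leq(9q)^{3k}\leq\exp\Big(\frac{3d\log(9q)}{q}\Big)\leq\exp\Big(\frac{\delta^2d}{8}\Big).$$
    Take the system $(x_i,f_i)_{i=1}^N$ from Lemma~\ref{lem: large system}. Split $\{1,\ldots,N\}$ into sets $J_g$, $g\in D$, with $q$ elements each, and apply Lemma~\ref{lem: averaging} with $h_{J_g}:=\delta g$. The resulting $p$ satisfies
    $$\frac{1}{3q}\|x\|\leq\frac{\delta}{3\sqrt q}\|x\|\leq p(x)\leq3L\|x\|\quad\text{for every }x\in X,$$
    and $(X,p)$ has property $\beta_\rho$.
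\end{proof}

\begin{corollary}\label{cor: uniform}
    There is an absolute constant $C$ such that, for every $\eps\in(0,1)$, every Banach space $X$ has a $C\eps^{-2}\log(2/\eps)$-equivalent norm with numerical index at least $1-\eps$. If $X$ is infinite-dimensional, then this norm can be taken to be $(486/\eps)$-equivalent.
\end{corollary}
\begin{proof}
    Apply Theorems~\ref{thm: infinite} and \ref{thm: finite} with $\rho=\eps/2$, and then Proposition~\ref{prop: beta}(c).
\end{proof}

By Remark~\ref{rem: nonlinear}, the same norm has Lipschitz numerical index at least $1-\eps$. In the complex case its polynomial numerical index of order $k$ is at least $(1-\eps)^k$ for every $k$.

\section{Numerical index one}\label{sec: one}

We now consider $\rho=0$. Here the finite blocks of Lemma~\ref{lem: averaging} become countable, and their means become limits along an ultrafilter. For $\kappa=\omega$, the next theorem can also be deduced from the Lindenstrauss--Rosenthal theorem on automorphisms of $\ell_\infty$ (compare \cite{KLMW}).

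\begin{theorem}\label{thm: zero}
    Let $X$ be an infinite-dimensional Banach space. The following are equivalent:
    \begin{itemize}
        \item[(i)] $X$ has an equivalent norm with property $\beta_0$;
        \item[(ii)] There is an infinite cardinal $\kappa$ such that $X$ contains an isomorphic copy of $c_0(\kappa)$, and some set $D\subset B_{X^*}$ with $|D|\leq\kappa$ $\lambda$-norms $X$ for some $\lambda>0$.
    \end{itemize}
    If these conditions hold, then $1\in\mathcal N(X)$.
\end{theorem}
\begin{proof}
    (i)$\implies$(ii). Let $(x_i,f_i)_{i\in I}$ witness property $\beta_0$ for an equivalent norm $p$. Then $I$ is infinite, and $p(\sum t_ix_i)=\max|t_i|$ for all finitely supported families of scalars. Take $\kappa=|I|$, and let $D$ be a suitable multiple of $\{f_i:i\in I\}$.

    (ii)$\implies$(i). Put $I:=\kappa\times\mathbb N$. Let $(e_i)_{i\in I}\subset X$ be equivalent to the unit vector basis of $c_0(I)$, and let $Z$ be its closed linear span. Extend the coordinate functionals to a bounded family $(f_i)_{i\in I}\subset X^*$. There is $K>0$ such that $\sum_{i\in I}|g(e_i)|\leq K$ for every $g\in B_{X^*}$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define, for $\alpha<\kappa$ and $g\in D$,
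    $$m_\alpha:=w^*\text{-}\lim_{n,\mathcal U}f_{\alpha,n}\quad\text{and}\quad\tilde g:=g-\sum_{i\in I}g(e_i)f_i.$$
    All these functionals vanish on $Z$, and they form a bounded set $H$ of cardinality at most $\kappa$. Write $H=\{h_\alpha:\alpha<\kappa\}$, with repetitions allowed, and put
    $$u_{\alpha,n}:=f_{\alpha,n}-m_\alpha+h_\alpha,\qquad p(x):=\sup_{i\in I}|u_i(x)|.$$

    The seminorm $p$ is continuous. Since $h_\alpha=w^*\text{-}\lim_{n,\mathcal U}u_{\alpha,n}$, we have $|h(x)|\leq p(x)$ for every $h\in H$. Hence $|f_i(x)|\leq3p(x)$ for every $i\in I$, and so $|g(x)|\leq(1+3K)p(x)$ for every $g\in D$. Thus $p$ is an equivalent norm. Finally, $u_i(e_i)=1$ and $u_i(e_j)=0$ for $i\neq j$, so $(e_i,u_i)_{i\in I}$ witnesses property $\beta_0$ for $p$.

    The last assertion follows from Proposition~\ref{prop: beta}(c).
\end{proof}

Every Banach space $X$ is $1$-normed by a set of cardinality at most $\dens(X)$. We therefore obtain an extension of the separable result of \cite{BKMM} to all densities.

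\begin{corollary}\label{cor: c0}
    If a Banach space $X$ contains an isomorphic copy of $c_0(\dens(X))$, then $X$ has an equivalent norm with numerical index one.
\end{corollary}

\section{Examples}\label{sec: examples}

\subsection{The isomorphism constants}

The order $1/\rho$ in Theorem~\ref{thm: infinite} is optimal.

\begin{example}\label{ex: l1}
    If $\rho\in(0,1)$ and a $C$-equivalent norm $p$ on $\ell_1$ has property $\beta_\rho$, then $C\geq(1-\rho)/(2\rho)$. Indeed, assume that $\|\cdot\|_1\leq p\leq C\|\cdot\|_1$. The family in Definition~\ref{def: beta} is infinite, so it contains a coordinatewise convergent sequence $(x_n)_n$ of distinct vectors. The vectors $w_n:=x_{2n}-x_{2n-1}$ tend to zero coordinatewise, and $\|w_n\|_1\geq(1-\rho)/C$. By a gliding hump argument, after passing to a subsequence of $(w_n)_n$ we have
    $$\frac{m(1-\rho)}{C}-1\leq\Big\|\sum_{n=1}^mw_n\Big\|_1\leq p\Big(\sum_{n=1}^mw_n\Big)\leq1+2m\rho$$
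    for every $m\in\mathbb N$. It remains to let $m\to\infty$.
\end{example}

Next we show that a power of $1/\eps$ is needed in Corollary~\ref{cor: uniform}, however the norm is constructed. The proof is a quantitative form of the argument in \cite{LMP}. It uses M.~Edelstein's theorem \cite{Ede}: given a non-empty closed bounded subset of a Hilbert space, the points which have a farthest point in it are dense.

\begin{proposition}\label{prop: hilbert}
    Let $\eps\in(0,1)$. If a $C$-equivalent norm on the real space $\ell_2$ has numerical index greater than $1-\eps$, then $C\geq\eps^{-1/6}/15$.
\end{proposition}
\begin{proof}
    Let $X=(\ell_2,\|\cdot\|)$ be the renormed space. We may assume that $|x|\leq\|x\|\leq C|x|$, where $|\cdot|$ is the Hilbert norm. Call $a\in B_X$ \emph{good} if there is $\varphi\in2B_{X^*}$ such that
    \begin{equation}\label{eq: good}
        \varphi(a-x)\geq|a-x|^2/4\quad\text{for every }x\in B_X.
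    \end{equation}
    In this case $\varphi(a)=\|\varphi\|>0$. Moreover, every $y\in B_X$ with $\varphi(y)>(1-\eps)\|\varphi\|$ satisfies $|a-y|^2\leq8\eps$, and hence $\|a-y\|\leq3C\sqrt\eps$.

    We claim that for every $f\in S_{X^*}$ there is a good point $a$ with $f(a)\geq1/2$. By Edelstein's theorem, after completing the square, there is $f'\in X^*$ with $\|f-f'\|\leq1/8$ such that $f'(x)+|x|^2/4$ attains its maximum over $B_X$ at some point $a$. The functional $\varphi:=f'+\langle\cdot,a\rangle/2$ has norm at most $2$, and
    $$\varphi(a-x)-|a-x|^2/4=f'(a-x)+(|a|^2-|x|^2)/4\geq0$$
    for every $x\in B_X$. Also $f'(a)\geq\|f'\|-1/4\geq5/8$, which proves the claim.

    The space $X^*$, with the Hilbert norm $|\cdot|/C$, satisfies the same inequalities as $X$. We define its good points in the same way. By the claim and reflexivity, they $1/2$-norm $X$.

    Put $\eta:=6C\sqrt\eps$. If $\eta>1/2$, then $C>\eps^{-1/2}/12$ and we are done, so assume that $\eta\leq1/2$. Let $a\in B_X$ and $b\in B_{X^*}$ be good, with corresponding functionals $\varphi\in X^*$ and $\psi\in X$. Consider the operator $x\mapsto\varphi(x)\psi$. Since $n(X)>1-\eps$, there are $y\in S_X$ and $g\in S_{X^*}$ such that
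    $$g(y)=1,\quad|\varphi(y)|>(1-\eps)\|\varphi\|\quad\text{and}\quad|g(\psi)|>(1-\eps)\|\psi\|.$$
    Thus $a$ is within $\eta/2$ of $y$ or $-y$, and $b$ is within $\eta/2$ of $g$ or $-g$. It follows that
    \begin{equation}\label{eq: almost one}
        1-\eta\leq|b(a)|\leq1.
    \end{equation}

    Applying the claim to functionals that vanish on the points already chosen, we find good points $a_n\in B_X$ at mutual distances at least $1/2$. We may assume that they converge weakly. Put $w_n:=a_{2n}-a_{2n-1}$. This sequence is weakly null. After passing to a subsequence, there is $s\geq1/(2C)$ such that
    $$\frac s2\Big(\sum_nt_n^2\Big)^{1/2}\leq\Big|\sum_nt_nw_n\Big|\leq2s\Big(\sum_nt_n^2\Big)^{1/2}$$
    for all finitely supported real sequences $(t_n)_n$.

    If $b\in B_{X^*}$ is good, then $|b|\leq C$, so $\sum_nb(w_n)^2\leq4C^2s^2$. By (\ref{eq: almost one}), each $|b(w_n)|$ is either at most $\eta$ or at least $1$. Therefore $\sum_{n=1}^m|b(w_n)|\leq4C^2s^2+\eta m$, and so
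    $$\frac{s\sqrt m}{2}\leq\Big\|\sum_{n=1}^mw_n\Big\|\leq8C^2s^2+2\eta m\quad\text{for every }m\in\mathbb N.$$
    Since $32C^2s\geq1$, we can choose $m$ with $32C^2s\leq\sqrt m\leq64C^2s$. Then $\eta\geq s/(8\sqrt m)\geq1/(512C^2)$. This means that $C^3\geq\eps^{-1/2}/3072$, and the conclusion follows.
\end{proof}

\begin{ques}
    What is the optimal order of growth, as $\eps\to0$, of the isomorphism constant in Corollary~\ref{cor: uniform}?
\end{ques}

\subsection{Counterexamples}

We end by showing that the copy of $c_0(\dens(X))$ in Corollary~\ref{cor: c0} cannot in general be replaced by a smaller one. In particular, separability cannot simply be dropped from the result of \cite{BKMM}. We need two known facts.

First, suppose that $n(X)=1$. By \cite[Lemma~1]{LMP}, $|f(a)|=1$ for every denting point $a$ of $B_X$ and every extreme point $f$ of $B_{X^*}$. Likewise, $|\xi(b)|=1$ for every weak$^*$ denting point $b$ of $B_{X^*}$ and every extreme point $\xi$ of $B_{X^{**}}$.

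Second, let $W$ be a real Banach space which does not contain $c_0$, and let $(w_n)_n\subset W$. If $\sum_n|f(w_n)|<\infty$ for every extreme point $f$ of $B_{W^*}$, then $\sum_nw_n$ converges. This is the theorem of V.~Fonf and J.~Elton (see \cite{Elt}).

\begin{lemma}\label{lem: few}
    Let $\kappa$ be an infinite cardinal, and let $W$ be a real Banach space isomorphic to $\ell_1(\kappa)\oplus\ell_2(\kappa^+)$. If $A\subset S_W$ and $|f(a)|=1$ for every $a\in A$ and every extreme point $f$ of $B_{W^*}$, then $|A|\leq\kappa$.
\end{lemma}
\begin{proof}
    Suppose that $|A|>\kappa$. The topology of $\ell_1(\kappa)$ has a base of cardinality $\kappa$, so there are distinct points $a_n\in A$ whose components in $\ell_1(\kappa)$ converge in norm. Since $\ell_2(\kappa^+)$ is reflexive, we may assume that $(a_n)_n$ converges weakly. For every extreme point $f$ of $B_{W^*}$, the sequence $(f(a_n))_n$ converges and takes its values in $\{-1,1\}$. Hence $\sum_n|f(a_{n+1}-a_n)|<\infty$. The space $W$ has the Radon--Nikod\'ym property, so it does not contain $c_0$, and therefore $(a_n)_n$ converges in norm. This is impossible: two distinct points of $A$ are separated by an extreme point of $B_{W^*}$, so they are at distance $2$.
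\end{proof}

\begin{example}\label{ex: nonseparable}
    Let $\kappa$ be an infinite cardinal. If $X$ is one of the real spaces $c_0(\kappa)\oplus\ell_2(\kappa^+)$ and $\ell_1(\kappa)\oplus\ell_2(\kappa^+)$, then $\mathcal N(X)=[0,1)$. By Corollary~\ref{cor: N(X)}, we only have to exclude an equivalent norm with numerical index one. Suppose that $X$ carries such a norm.

    The first space is Asplund, so the weak$^*$ denting points of $B_{X^*}$ $1$-norm $X$. By Lemma~\ref{lem: few} with $W=X^*$, there are at most $\kappa$ of them. But $\kappa$ functionals cannot separate the points of $\ell_2(\kappa^+)$.

    The second space has the Radon--Nikod\'ym property, so $B_X$ is the closed convex hull of its denting points. By Lemma~\ref{lem: few} with $W=X$, there are at most $\kappa$ of them. This contradicts $\dens(X)=\kappa^+$.
\end{example}

The counting argument says nothing about separable spaces, and we do not know the answer in the following case.

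\begin{ques}
    Does $\ell_1\oplus\ell_2$ have an equivalent norm with numerical index one?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AKMMS}
{\sc A.~Avil\'es, V.~Kadets, M.~Mart\'in, J.~Mer\'i, and V.~Shepelska}, {\em Slicely countably determined Banach spaces}, Trans. Amer. Math. Soc., 362 (2010), pp.~4871--4900.

\bibitem{Bar}
{\sc A.~Barvinok}, {\em Thrifty approximations of convex bodies by polytopes}, Int. Math. Res. Not. IMRN, (2014), pp.~4341--4356.

\bibitem{BKMM}
{\sc K.~Boyko, V.~Kadets, M.~Mart\'in, and J.~Mer\'i}, {\em Properties of lush spaces and applications to Banach spaces with numerical index 1}, Studia Math., 190 (2009), pp.~117--133.

\bibitem{BKMW}
{\sc K.~Boyko, V.~Kadets, M.~Mart\'in, and D.~Werner}, {\em Numerical index of Banach spaces and duality}, Math. Proc. Cambridge Philos. Soc., 142 (2007), pp.~93--102.

\bibitem{CGKM}
{\sc Y.~S. Choi, D.~Garc\'ia, S.~G. Kim, and M.~Maestre}, {\em The polynomial numerical index of a Banach space}, Proc. Edinb. Math. Soc., 49 (2006), pp.~39--52.

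\bibitem{CLL}
{\sc S.~Ciaci, J.~Langemets, and A.~Lissitsin}, {\em Attaining strong diameter two property for infinite cardinals}, J. Math. Anal. Appl., 513 (2022), 126185.

\bibitem{DMPW}
{\sc J.~Duncan, C.~M. McGregor, J.~D. Pryce, and A.~J. White}, {\em The numerical index of a normed space}, J. London Math. Soc. (2), 2 (1970), pp.~481--488.

\bibitem{Ede}
{\sc M.~Edelstein}, {\em Farthest points of sets in uniformly convex Banach spaces}, Israel J. Math., 4 (1966), pp.~171--176.

\bibitem{Elt}
{\sc J.~Elton}, {\em Extremely weakly unconditionally convergent series}, Israel J. Math., 40 (1981), pp.~255--258.

\bibitem{FMP}
{\sc C.~Finet, M.~Mart\'in, and R.~Pay\'a}, {\em Numerical index and renorming}, Proc. Amer. Math. Soc., 131 (2003), pp.~871--877.

\bibitem{GT}
{\sc B.~V. Godun and S.~L. Troyanski}, {\em Renorming Banach spaces with fundamental biorthogonal system}, Contemp. Math., 144 (1993), pp.~119--126.

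\bibitem{KLMW}
{\sc V.~Kadets, G.~L\'opez, M.~Mart\'in, and D.~Werner}, {\em Equivalent norms with an extremely nonlineable set of norm attaining functionals}, J. Inst. Math. Jussieu, 19 (2020), pp.~259--279.

\bibitem{KMP}
{\sc V.~Kadets, M.~Mart\'in, and R.~Pay\'a}, {\em Recent progress and open questions on the numerical index of Banach spaces}, RACSAM, 100 (2006), pp.~155--182.

\bibitem{KW}
{\sc J.~Kiefer and J.~Wolfowitz}, {\em The equivalence of two extremum problems}, Canad. J. Math., 12 (1960), pp.~363--366.

\bibitem{Lin}
{\sc J.~Lindenstrauss}, {\em On operators which attain their norm}, Israel J. Math., 1 (1963), pp.~139--148.

\bibitem{LMP}
{\sc G.~L\'opez, M.~Mart\'in, and R.~Pay\'a}, {\em Real Banach spaces with numerical index 1}, Bull. London Math. Soc., 31 (1999), pp.~207--212.

\bibitem{Mil}
{\sc V.~D. Milman}, {\em Almost Euclidean quotient spaces of subspaces of a finite-dimensional normed space}, Proc. Amer. Math. Soc., 94 (1985), pp.~445--449.

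\bibitem{Oik}
{\sc T.~Oikhberg}, {\em Spaces of operators, the $\psi$-Daugavet property, and numerical indices}, Positivity, 9 (2005), pp.~607--623.

\bibitem{Par}
{\sc J.~R. Partington}, {\em Norm attaining operators}, Israel J. Math., 43 (1982), pp.~273--276.

\bibitem{Sch}
{\sc W.~Schachermayer}, {\em Norm attaining operators and renormings of Banach spaces}, Israel J. Math., 44 (1983), pp.~201--212.

\bibitem{TJ}
{\sc N.~Tomczak-Jaegermann}, {\em Banach--Mazur Distances and Finite-Dimensional Operator Ideals}, Longman, Harlow, 1989.

\bibitem{WHT}
{\sc R.~Wang, X.~Huang, and D.~Tan}, {\em On the numerical radius of Lipschitz operators in Banach spaces}, J. Math. Anal. Appl., 411 (2014), pp.~1--18.

\end{thebibliography}

\end{document}
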